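\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath,hyperref}
\usepackage[hmargin=.9in,vmargin=.9in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{que}[thm]{Question}

\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ls}{ls}
\DeclareMathOperator{\LS}{LS}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\title{Restricted growth functions and the most avoided\\ set partition pattern}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A set partition contains a pattern $\pi$, in the sense of Klazar, if one of its
subpartitions standardizes to $\pi$. Bloom and Saracino conjectured that, among
the patterns with $k$ elements, the one with a single block is avoided by
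strictly more partitions of $\{1,2,\dots,n\}$ than any other, for every $n>k$.
They proved this against patterns with two blocks. We prove the full conjecture,
and we do so for the larger avoidance classes defined by restricted growth
functions. The proof is an explicit injection which cuts the blocks of an
avoiding partition into pieces of size less than $k$. The method also applies to
vincular patterns and to ordered set partitions. Finally, we show that the
extremal family remains unique when the forbidden subpartition is allowed to
vary from one $k$-element set to another.
\end{abstract}

\section{Introduction}

Every notion of pattern containment raises the question of which pattern of a
given size is the easiest to avoid. For consecutive patterns in long
permutations, Elizalde~\cite{eli} showed that it is the monotone one. For
classical permutation patterns, Fox~\cite{fox} refuted the expected answer. Set
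partitions carry two standard notions of containment, one due to
Klazar~\cite{kla96,kla00} and one defined through restricted growth
functions~\cite{cdd,jm,sag}. Our aim is to answer the question for both notions,
for patterns and partitions of all sizes.

We first fix some notation. A {\em set partition} $\sigma=B_1/\dots/B_m$ of a
finite set $X$ of positive integers is a collection of disjoint nonempty
{\em blocks} with union $X$. We write $\sigma\vdash X$, and we let $\Pi_n$ be the
set of partitions of $[n]=\{1,2,\dots,n\}$. For $S\subseteq X$, the
{\em subpartition} $\sigma|S$ consists of the nonempty sets $B_i\cap S$. The
{\em standardization} map, $\st$, relabels a partition or a word so that its
$i$th smallest value becomes $i$. Then $\sigma$ {\em contains} $\pi$ if
$\st(\sigma|S)=\pi$ for some $S$, and it {\em avoids} $\pi$ otherwise. Put
$$
\Pi_n(\pi)=\{\sigma\in\Pi_n\ :\ \text{$\sigma$ avoids $\pi$}\}.
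$$
For example, $\sigma=156/2/34$ contains $12/34$ because of the subpartition
$34/56$. It avoids $13/24$.

Let $\beta_k$ be the partition of $[k]$ with one block. A partition avoids
$\beta_k$ exactly when all of its blocks have fewer than $k$ elements, so that
$$
\sum_{n\ge0}\#\Pi_n(\beta_k)\frac{x^n}{n!}
=\exp\left(x+\frac{x^2}{2!}+\dots+\frac{x^{k-1}}{(k-1)!}\right).
$$
In their study of Wilf equivalence for set partitions, Bloom and Saracino
proposed that no other pattern does as well.

\begin{conj}[\cite{bs}]
\label{BS}
Let $k\ge4$, and let $\pi\vdash[k]$ with $\pi\ne\beta_k$. Then
$\#\Pi_n(\pi)<\#\Pi_n(\beta_k)$ for all $n>k$.
\end{conj}

They proved the inequality when $\pi$ has two blocks, and they enumerated
$\Pi_n(\pi)$ for all $\pi\vdash[4]$. Later Gunby and P\'alv\"olgyi~\cite{gp},
extending work of Alweiss~\cite{alw}, determined $\#\Pi_n(\pi)$ to within an
exponential factor. Their estimate gives the inequality once $n$ is sufficiently
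large in terms of $k$. We know of no earlier proof covering all $\pi$ and all
$n>k$.

Our proof goes through the second notion of containment. A {\em restricted
growth function} (RGF) is a word $w=w_1\dots w_n$ of positive integers in which
$w_1=1$ and $w_i\le 1+\max\{w_1,\dots,w_{i-1}\}$ for $i\ge 2$. Let $R_n$ be the
set of RGFs of length $n$. A letter is a {\em first occurrence} if its value
does not appear to its left, and it is a {\em repeated letter} otherwise. Thus a
word is an RGF precisely when its first occurrences read $1,2,\dots,m$ for some
$m$. If the blocks of $\sigma\in\Pi_n$ are numbered in increasing order of their
minima, and $w_i$ is the number of the block containing $i$, then we obtain an
RGF $w(\sigma)$. This defines a bijection $\Pi_n\to R_n$, and so we may speak of
the blocks of an RGF.

A {\em copy} of $v$ in $w$ is a subword of $w$ which standardizes to $v$. Let
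$$
R_n(v)=\{w\in R_n\ :\ \text{$w$ has no copy of $v$}\}.
$$
In our example $w(\sigma)=123311$. This word has no copy of $w(12/34)=1122$,
even though $\sigma$ contains $12/34$. On the other hand, the positions of a
copy of $w(\pi)$ always carry a subpartition which standardizes to $\pi$. This
gives the following comparison.

\begin{prop}[\cite{cdd,sag}]
\label{compare}
If $v=w(\pi)$, then $w(\Pi_n(\pi))\subseteq R_n(v)$.\hfill\qed
\end{prop}

Write $a^l$ for a string of $l$ copies of $a$. Then $w(\beta_k)=1^k$, and for
this pattern the two notions of avoidance agree. Here is our main result.

\begin{thm}
\label{main}
Let $\pi\vdash[k]$ with $\pi\ne\beta_k$, and let $v=w(\pi)$. For all $n\ge0$ we
have
$$
\#\Pi_n(\pi)\ \le\ \#R_n(v)\ \le\ \#R_n(1^k)=\#\Pi_n(\beta_k).
$$
The second inequality is strict whenever $n>k\ge3$. In particular,
Conjecture~\ref{BS} is true.
\end{thm}

The condition for strictness cannot be relaxed, since all patterns of size $k$
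give the same count when $n\le k$ or $k=2$.

The approach comes from the paper of Campbell, Dahlberg, Dorward, Gerhard,
Grubb, Purcell, and Sagan~\cite{cdd} on statistics over the classes $R_n(v)$.
They compare the patterns $1212$ and $1221$ by keeping the first occurrences of
an RGF in place and operating only on its repeated letters. They also obtain a
recursion for the pattern $1^k$ by deleting one block at a time. We combine
these two devices. At each step we delete either a whole block or a set of
repeated letters inside one block. The set is chosen so that the deleted value
can be recovered, and it is here that we need the order on the letters which an
RGF supplies.

The paper is arranged as follows. The injection is constructed in the next
section. In Section~\ref{single} we show that it is not onto, which completes
the proof of Theorem~\ref{main}, and we record its effect on a statistic of
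Wachs and White. Section~\ref{other} treats vincular patterns and ordered set
partitions. In Section~\ref{equality} we relate the problem to the
Sauer--Shelah lemma for lattices and determine the case of equality. The last
section contains comments and open questions.

\section{Peeling a restricted growth function}
\label{peel}

\subsection{Truncations and caps}

Since we will be deleting letters, it is convenient to let positions keep their
names. For $X\subseteq[n]$, let $R_X$ be the set of RGFs $w=(w_x)_{x\in X}$
whose positions are the elements of $X$ in increasing order. The set
$R_\emptyset$ consists of the empty word. We write $w|S$ for the subword in the
positions $S$, and $w\setminus B$ for the subword in the positions
$X\setminus B$.

It costs nothing to let the forbidden pattern depend on its location. So
throughout this section we fix a family $\cH$ of nonempty subsets of $[n]$ and,
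for each $S\in\cH$, a word $v^S\in R_S$. Define
$$
A_X=\{w\in R_X\ :\ \text{$\st(w|S)\ne v^S$ for all $S\in\cH$ with
$S\subseteq X$}\}.
$$
The case to keep in mind is that $\cH$ consists of all $k$-element subsets and
every $v^S$ spells the same word $v$. Then $A_{[n]}=R_n(v)$.

The {\em $j$th truncation} of a word $v$, denoted $\tr_j(v)$, is obtained by
lowering to $j$ every letter which is larger than $j$. For instance,
$$
\tr_1(1232)=1111,\qquad \tr_2(1232)=1222,\qquad \tr_3(1232)=1232.
$$
For $S\in\cH$ and $1\le j<\max v^S$, let
$$
T(S,j)=\{s\in S\ :\ v^S_s>j\}
$$
be the set of positions changed by the truncation. Let $f(S,j)$ be the position
of the first $j$ in $v^S$. Because $v^S$ is an RGF, we have
\begin{equation}
\label{first}
\min S=f(S,1)<f(S,2)<\cdots
\qquad\text{and}\qquad
\min T(S,j)=f(S,j+1).
\end{equation}

Now take $w\in R_X$. We call $T(S,j)$ a {\em cap} of $w$ if $S\in\cH$,
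$S\subseteq X$, $1\le j<\max v^S$, and
$$
\st(w|S)=\tr_j(v^S).
$$
When the pattern is $1232$, the caps are the sets formed by the last three
positions of a copy of $1111$, or by the third position of a copy of $1222$.

\begin{lem}
\label{cap}
Let $B=T(S,j)$ be a cap of $w$, with $\st(w|S)=\tr_j(v^S)$.
\begin{enumerate}
\item[(a)] All positions of $B$ carry the same value $c$ in $w$, and all of
these letters are repeated.
\item[(b)] If $w'$ is obtained from $w$ by writing a value $c'>c$ in all
positions of $B$, then $\st(w'|S)=\tr_{j+1}(v^S)$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $c$ be the largest value in $w|S$. Among the positions $s\in S$, it appears
in exactly those with $v^S_s\ge j$. These include all of $B$. They also include
$f(S,j)$, which lies to the left of $B$ by~\eqref{first}. This proves~(a).

In $w'|S$, the positions with $v^S_s\le j$ keep their values, the largest of
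which is still $c$. The positions with $v^S_s>j$ share the larger value $c'$.
This proves~(b).
\end{proof}

\subsection{The injection}

A {\em piece} of $w$ is a set of positions which is either a block or a cap of
$w$. So $w$ is constant on each of its pieces. If $w$ is nonempty, let $t(w)$ be
the largest number which is the minimum of a piece. Let $P(w)$ be the
lexicographically first piece with minimum $t(w)$.

\begin{lem}
\label{step}
Let $w\in A_X$ with $X\ne\emptyset$. Put $B=P(w)$ and $z=w\setminus B$.
\begin{enumerate}
\item[(a)] We have $z\in A_{X\setminus B}$, with no standardization needed.
\item[(b)] If $z$ is nonempty, then $t(z)<t(w)$.
\item[(c)] No member of $\cH$ is contained in $B$.
\item[(d)] If $w'\in A_X$ satisfies $P(w')=B$ and $w'\setminus B=z$, then
$w'=w$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) If $B$ is a cap, then by Lemma~\ref{cap}(a) no first occurrence is deleted.
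If $B$ is a block, then it is the block with the largest minimum, and so we
delete all copies of the largest value. In both cases the first occurrences of
$z$ are first occurrences of $w$, and they read $1,2,\dots,m$ for some $m\ge0$.
So $z$ is an RGF. It lies in $A_{X\setminus B}$ because $z|S=w|S$ for all
$S\subseteq X\setminus B$.

\medskip

(b) We have just seen that the minimum of a block of $z$ is the minimum of a
block of $w$. Also, every cap of $z$ is a cap of $w$. Hence $t(z)\le t(w)$.
Equality is impossible, because $t(w)\in B$ is not a position of $z$.

\medskip

(c) Suppose that $S\in\cH$ and $S\subseteq B$. Since $w$ is constant on $B$, we
have $\st(w|S)=\tr_1(v^S)$. If $\max v^S=1$, then this contradicts $w\in A_X$.
Otherwise $T(S,1)$ is a cap of $w$, and~\eqref{first} gives
$$
\min T(S,1)>\min S\ge\min B=t(w).
$$
This contradicts the definition of $t(w)$.

\medskip

(d) The words $w$ and $w'$ agree outside $B$. On $B$ they are constant, say with
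values $c$ and $c'$. Suppose that $c\ne c'$. The hypotheses are symmetric in $w$
and $w'$, so we may assume that $c<c'$.

Since $w'$ is an RGF which uses $c'$, it also uses $c$, necessarily outside $B$.
Thus $c$ appears in $w$ both inside and outside $B$. So $B$ is not a block of
$w$, and it must be a cap $T(S,j)$ with $\st(w|S)=\tr_j(v^S)$. By
Lemma~\ref{cap}(b),
$$
\st(w'|S)=\tr_{j+1}(v^S).
$$
If $j+1=\max v^S$, then this says $\st(w'|S)=v^S$, contrary to $w'\in A_X$. If
$j+1<\max v^S$, then $T(S,j+1)$ is a cap of $w'$. By~\eqref{first}, its minimum
is
$$
f(S,j+2)>f(S,j+1)=\min B=t(w'),
$$
which is again a contradiction.
\end{proof}

By part~(a), we can remove pieces until nothing is left. Define a partition
$\varphi(w)\vdash X$ recursively by sending the empty word to the empty
partition and setting
$$
\varphi(w)=\varphi\bigl(w\setminus P(w)\bigr)\cup\{P(w)\}.
$$

As an example, take the pattern $1232$ and the word $w=11112122$. The blocks of
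$w$ are $12346$ and $578$, and its caps are $234$, $236$, $246$, $346$, and $7$.
So the first piece removed is the cap $7$. It is followed by the block $58$, the
cap $346$, and the block $12$. Thus $\varphi(w)=12/346/58/7$.

\begin{thm}
\label{inj}
The map $\varphi$ is an injection from $A_X$ to the set of partitions of $X$ in
which no block contains a member of $\cH$. Furthermore, every block of
$\varphi(w)$ is contained in a block of $w$.
\end{thm}
\begin{proof}
The image lies in the stated set by Lemma~\ref{step}(c). No letter changes its
value during the process, and the current word is constant on each piece
removed. This gives the last assertion.

We prove injectivity by induction on $\#X$, the empty case being trivial.
Suppose that $\varphi(w)=\varphi(w')$. By Lemma~\ref{step}(b), the pieces are
removed in decreasing order of their minima. So $P(w)$ and $P(w')$ both equal
the block $B$ of $\varphi(w)$ with the largest minimum. It follows that
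$\varphi(w\setminus B)=\varphi(w'\setminus B)$, and so
$w\setminus B=w'\setminus B$ by induction. Now $w=w'$ by Lemma~\ref{step}(d).
\end{proof}

\section{Single patterns}
\label{single}

\subsection{The conjecture of Bloom and Saracino}

Fix $v\in R_k$, and forbid it on every $k$-element set. Theorem~\ref{inj} then
gives an injection
$$
\varphi:R_n(v)\to\Pi_n(\beta_k).
$$
To see that it is not onto, we begin with the smallest case.

\begin{lem}
\label{base}
If $k\ge3$ and $v\ne1^k$, then $\#R_{k+1}(v)<\#\Pi_{k+1}(\beta_k)$.
\end{lem}
\begin{proof}
Exactly $k+2$ partitions of $[k+1]$ have a block of size at least $k$. So it
suffices to find $k+3$ words in $R_{k+1}$ which contain $v$.

Let $m_i=\max\{v_1,\dots,v_i\}$. For $1\le i\le k$, insert just after $v_i$ a
letter $c$ with $1\le c\le m_i+1$, where we require $c\ne v_{i+1}$ if $i<k$. The
result is an RGF which contains $v$. If $i<k$, then it first differs from $v$ in
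position $i+1$, where it has the letter $c$. If $i=k$, then it is $v$ followed
by $c$. So these words are distinct, and their number is
$$
N=m_1+\dots+m_{k-1}+(m_k+1).
$$
If $m_{k-1}\ge2$, then $N\ge(k-2)+2+3=k+3$ as desired. Otherwise $v=1^{k-1}2$
and $N=k+2$. In this case $12^{k-1}3$ also contains $v$. It has not been counted
yet, since it has a single $1$ while the other words have at least $k-1\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The two weak inequalities follow from Proposition~\ref{compare} and
Theorem~\ref{inj}. Now let $n>k\ge3$. By Lemma~\ref{base}, there is a partition
$\rho\in\Pi_{k+1}(\beta_k)$ which is not in $\varphi(R_{k+1}(v))$. Add the
singleton blocks $\{k+2\},\dots,\{n\}$ to $\rho$ to obtain
$\rho'\in\Pi_n(\beta_k)$.

Suppose that $\rho'=\varphi(w)$ for some $w\in R_n(v)$. Pieces are removed in
decreasing order of their minima, so the added singletons are removed first.
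What remains is a word $z\in R_{k+1}(v)$ with $\varphi(z)=\rho$. This
contradicts the choice of $\rho$, and so $\varphi$ is not onto.
\end{proof}

\subsection{Statistics and longer words}

One of the statistics of Wachs and White~\cite{ww} is $\ls$. For each letter, it
counts the distinct smaller values to the left of that letter. On an RGF this
gives $\ls(w)=\sum_i(w_i-1)$. As in~\cite{cdd}, let
$$
\LS_n(v;q)=\sum_{w\in R_n(v)}q^{\ls(w)}.
$$
Because $\varphi$ only splits blocks, the weak form of Theorem~\ref{main} can be
refined.

\begin{cor}
Let $v\in R_k$ and $n\ge1$. For all $a$ and $b$ we have
$$
\#\{w\in R_n(v) : \ls(w)\ge a,\ \max w\ge b\}
\le
\#\{w\in R_n(1^k) : \ls(w)\ge a,\ \max w\ge b\}.
$$
Also, $\LS_n(v;q)\le\LS_n(1^k;q)$ for every real $q\ge1$.
\end{cor}
\begin{proof}
The $i$th letter of the RGF of a partition is the number of block minima which
are at most the minimum of the block containing $i$. Splitting blocks can only
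enlarge the set of minima, and can only increase the minimum of the block
containing $i$. So the RGF of $\varphi(w)$ is at least as large as $w$ in every
position. Both statements now follow from Theorem~\ref{inj}.
\end{proof}

Let $u+1$ be the word obtained by adding one to each letter of $u$. For patterns
of the form $1(u+1)$, the bound can be lowered.

\begin{cor}
\label{prefix}
If $k\ge2$ and $v\in R_k$ has only one $1$, then
$\#R_n(v)\le\#R_n(12^{k-1})$ for all $n\ge1$.
\end{cor}
\begin{proof}
Write $v=1(u+1)$ with $u\in R_{k-1}$. Setting $q=1$ in~\cite[Theorem~4.1]{cdd}
gives
$$
\#R_n(1(u+1))=\sum_{j=0}^{n-1}\binom{n-1}{j}\#R_j(u).
$$
By Theorem~\ref{main}, every summand is largest when $u=1^{k-1}$.
\end{proof}

\section{Other notions of containment}
\label{other}

\subsection{Vincular patterns}

Let $v\in R_k$ and $J\subseteq[k-1]$. Let $R_n(v,J)$ be the set of $w\in R_n$
having no copy of $v$ whose positions $s_1<\dots<s_k$ satisfy $s_{i+1}=s_i+1$
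for all $i\in J$. The choice $J=[k-1]$ gives consecutive patterns. The constant
word is a most avoided pattern whichever adjacencies are imposed.

\begin{cor}
For all $v\in R_k$, $J\subseteq[k-1]$, and $n\ge0$, we have
$$
\#R_n(v,J)\le\#R_n(1^k,J).
$$
\end{cor}
\begin{proof}
Apply Theorem~\ref{inj}, taking $\cH$ to be the family of $k$-element sets with
the required adjacencies and letting every $v^S$ spell $v$.
\end{proof}

\subsection{Ordered set partitions}

If the blocks of a partition may be numbered in any order, then the
corresponding words are those with $\st(w)=w$. They are known as {\em Cayley
permutations}. Let $C_n$ be the set of such words of length $n$. For $u\in C_k$,
let $c_n(u)$ be the number of words in $C_n$ with no copy of $u$, where
$c_n(u)=0$ for $n<0$. In this setting we can always peel from the largest value.

\begin{thm}
Let $u\in C_k$ with $u\ne1^k$. For $n\ge1$ we have
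\begin{equation}
\label{cayley}
c_n(u)\le\sum_{i=1}^{k-1}\binom{n}{i}c_{n-i}(u).
\end{equation}
Furthermore, $c_n(u)<c_n(1^k)$ for all $n>k$.
\end{thm}
\begin{proof}
Let $b=\max u$, so that $k\ge b\ge2$. Suppose that $w\in C_n$ avoids $u$, and
let $M$ be the set of positions of its largest value. Call $w$ {\em capped} if,
for some $1\le j<b$, it has a copy of $\tr_j(u)$ which uses the largest value of
$w$. In that case fix one such $j$ and one such copy, and let $B$ consist of the
positions of the copy which correspond to letters of $u$ larger than $j$. Then
$B$ is a nonempty proper subset of $M$, and $\#B<k$. If $w$ is not capped, let
$B=M$. Again $\#B<k$, since otherwise $M$ would carry a copy of $\tr_1(u)$.

In both cases $z=w\setminus B$ is a Cayley permutation which avoids $u$. So
\eqref{cayley} will follow if the pair $(B,z)$ determines $w$. This is clear
when $z$ is empty. Otherwise there are just two candidates, namely the word $w$
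with $\max z$ on $B$ and the word $w'$ with $1+\max z$ on $B$. Suppose that both
avoid $u$ and both are sent to $(B,z)$. Then $w$ is capped and $w'$ is not. As
in Lemma~\ref{cap}(b), the chosen copy of $\tr_j(u)$ in $w$ becomes a copy of
$\tr_{j+1}(u)$ in $w'$, and this copy uses the largest value of $w'$. So either
$w'$ contains $u$ or $w'$ is capped. Both are contradictions.

For the pattern $1^k$, deleting all copies of the largest value shows
that~\eqref{cayley} holds with equality. So $c_n(u)\le c_n(1^k)$ for all $n$ by
induction. The term $i=1$ shows that a strict inequality for $n-1$ implies a
strict inequality for $n$. Thus it remains to treat $n=k+1$.

There are $1+2(k+1)=2k+3$ words in $C_{k+1}$ which contain $1^k$. To produce
words containing $u$, first insert a letter of $[b]$ into $u$, either at the end
or just before a different letter. This gives $b+k(b-1)\ge k+2$ distinct words
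with maximum $b$. Next, inserting $b+1$ anywhere gives $k+1$ words with maximum
$b+1$. Finally, consider $1(u+1)$ and $(u+1)1$. Each of them contains $u$, has
maximum $b+1$, and has a single $1$. If both came from inserting $b+1$ into $u$,
then $u$ would begin and end with $1$, and so these words would have at least
two $1$s. Hence one of them is new, and at least $2k+4$ words contain $u$.
\end{proof}

\section{The case of equality}
\label{equality}

We now return to subpartitions. Say that a family $\cF\subseteq\Pi_n$
{\em omits} $\pi\vdash S$ if no $\sigma\in\cF$ has $\sigma|S=\pi$. Suppose that
$\cF$ omits some partition of every $k$-element set. Taking $v^S$ to be the RGF
of a partition omitted on $S$, we see from Theorem~\ref{inj} that
$\#\cF\le\#\Pi_n(\beta_k)$.

This is an analogue of the Sauer--Shelah lemma~\cite{sau,she} for binary words.
It can also be deduced from the version of that lemma for lattices with
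nonvanishing M\"obius function, for which see Cambie, Chornomaz, Dvir, Filmus,
and Moran~\cite{ccdfm}. That version does not apply in the same way to $R_n(v)$,
which need not omit any partition of a given $k$-element set. For example,
$R_5(112)$ omits no partition of $\{3,4,5\}$, as is shown by the words $12111$,
$12221$, $12211$, $12343$, and $12321$.

The binary bound is attained by many families, including the words which avoid
any one fixed subsequence of length $k$. For partitions there is only one
extremal family. The spanning argument in the first half of the next proof is
the known one for lattices~\cite{ccdfm}. What we add is the linear relation in
the second half.

\begin{thm}
\label{rigid}
Let $n>k\ge3$, and suppose that $\cF\subseteq\Pi_n$ omits a partition $\pi_S$ of
each $k$-element set $S\subseteq[n]$. Then $\#\cF\le\#\Pi_n(\beta_k)$, with
equality only if $\cF=\Pi_n(\beta_k)$.
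\end{thm}
\begin{proof}
Write $\rho\le\sigma$ if $\rho$ refines $\sigma$, and let $\mu$ be the M\"obius
function of this order. If $\rho\le\sigma$, then $\mu(\rho,\sigma)$ is a product
of factors of the form $(-1)^{m-1}(m-1)!$, and so it is nonzero;
see~\cite[Section~3.10]{sta}. We regard a partition of a subset of $[n]$ as a
member of $\Pi_n$ by adding singleton blocks.

For $\rho\in\Pi_n$, define $\zeta_\rho:\cF\to\mathbb{Q}$ by letting
$\zeta_\rho(\sigma)$ be $1$ if $\rho\le\sigma$ and $0$ otherwise. By
triangularity, these functions span $\mathbb{Q}^{\cF}$. For $D\subseteq[n]$ and
$\pi\vdash D$, M\"obius inversion shows that
$$
E(\pi)=\sum_{\rho\vdash D,\ \rho\ge\pi}\mu(\pi,\rho)\,\zeta_\rho
$$
is the indicator function of the condition $\sigma|D=\pi$. So $E(\pi)=0$
whenever $\cF$ omits $\pi$.

Suppose that $\rho\in\Pi_n$ has a block $D$ with $\#D\ge k$. Then $\cF$ omits
some $\pi\vdash D$, since it omits every extension of a $\pi_S$ with
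$S\subseteq D$. Let $\bar\rho$ be obtained from $\rho$ by breaking $D$ into
singletons. The relation $\zeta_{\bar\rho}E(\pi)=0$ expresses $\zeta_\rho$ in
terms of functions indexed by strictly finer partitions. By induction, the
$\zeta_\rho$ with $\rho\in\Pi_n(\beta_k)$ span $\mathbb{Q}^{\cF}$. This gives
the inequality.

If $\cF\subseteq\Pi_n(\beta_k)$, then the statement about equality is clear. So
assume that some member of $\cF$ has a block containing a $k$-element set $S$.
It suffices to find a nontrivial linear relation in our spanning set. The
partition $\pi_S$ must have at least two blocks. Since $k\ge3$, we can write $S$
as a disjoint union of nonempty sets $C$ and $C'$, each a union of blocks of
$\pi_S$, with $\#C'\ge2$.

Choose $x\in[n]\setminus S$ and put $D=S\cup\{x\}$. Let $\hat1$ be the partition
of $D$ with one block, and let $\rho_0$ be the one with blocks $C\cup\{x\}$ and
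$C'$. Extend $\pi_S$ to $\pi'\vdash D$ by making $x$ a singleton, and to
$\pi''\vdash D$ by adding $x$ to a block inside $C'$. Both extensions are
omitted, and so
$$
\frac{E(\pi')}{\mu(\pi',\hat1)}-\frac{E(\pi'')}{\mu(\pi'',\hat1)}=0.
$$
View the left side as a formal combination of the $\zeta_\rho$ with
$\rho\vdash D$. The coefficient of $\zeta_{\hat1}$ is zero. The coefficient of
$\zeta_{\rho_0}$ is not zero, because $\pi'\le\rho_0$ while
$\pi''\not\le\rho_0$.

Any other partition of $D$ with a block of size at least $k$ consists of a
$k$-element set $S'$ and a singleton $\{y\}$. We can cancel its term by
subtracting a multiple of the relation $E(\pi_{S'})=0$. Every other partition
appearing in that relation has all of its blocks smaller than $k$. Moreover, all
partitions appearing in it have $y$ as a singleton, so the coefficient of
$\zeta_{\rho_0}$ does not change. After doing this for each $S'$, we are left
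with a nontrivial relation among the $\zeta_\rho$ with
$\rho\in\Pi_n(\beta_k)$. Hence $\#\cF<\#\Pi_n(\beta_k)$.
\end{proof}

If $\pi\ne\beta_k$, then $\Pi_n(\pi)$ contains the partition with one block. So
Theorem~\ref{rigid} gives a second proof of Conjecture~\ref{BS}, independent of
the first.

\section{Comments and open problems}

We close with some questions which our results leave unanswered.

\medskip

(1) {\bf Second place.} It is natural to ask which pattern comes next after
$1^k$. Corollary~\ref{prefix} answers the following question for the patterns
with a single $1$.

\begin{que}
Is $\#R_n(v)\le\#R_n(12^{k-1})$ for all $n$ and all $v\in R_k$ other than $1^k$?
\end{que}

\medskip

(2) {\bf The least avoided pattern.} The class $R_n(12\dots k)$ corresponds to
the partitions with fewer than $k$ blocks. Is $\#R_n(v)\ge\#R_n(12\dots k)$ for
every $v\in R_k$? The analogous statement for subpartitions is false, since
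Sagan~\cite{sag} showed that $\#\Pi_n(12/3)=1+\binom{n}{2}$ while
$\#\Pi_n(1/2/3)=2^{n-1}$.

\medskip

(3) {\bf Intermediate truncations.} Theorem~\ref{main} compares $v$ with
$\tr_1(v)$, and its proof makes use of all the truncations in between. Is
$\#R_n(\tr_j(v))$ weakly decreasing in $j$? Our injection does not show this,
because splitting a block can create new copies of a pattern which is not
constant.

\medskip

(4) {\bf Wilf equivalence.} Bloom and Saracino~\cite{bs} made a second
conjecture, which describes all pairs of patterns whose classes $\Pi_n(\pi)$ are
equinumerous for every $n$. We have not addressed it here. For the corresponding
problem about the classes $R_n(v)$, see Jel\'{\i}nek and Mansour~\cite{jm}.

\end{document}
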